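\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\bT}{\mathbb T}
\newcommand{\bD}{\mathbb D}
\newcommand{\bR}{\mathbb R}
\newcommand{\bF}{\mathbb F}
\newcommand{\E}{\mathbb E}
\newcommand{\Pp}{\mathbb P}
\newcommand{\cI}{\mathscr I}
\newcommand{\cJ}{\mathscr J}
\newcommand{\eps}{\varepsilon}
\newcommand{\qv}[1]{\langle #1\rangle}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Tr}{Tr}

\title{\bf On the quadratic variation of weak Brownian motions:\\
L\'evy's theorem holds exactly from order four}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

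\begin{abstract}
A weak Brownian motion of order $k$ is a process whose $k$-dimensional marginals are Brownian. F\"ollmer, Wu, and Yor observed that for $k\ge4$ its quadratic variation is $t$. We show that this order cannot be lowered and describe what happens on both sides of it. At order four, L\'evy's theorem holds in full: the quadratic sums converge almost surely along every refining sequence of partitions. At order three, they converge to $t$ weakly in $L^2$, but they can diverge almost surely and in probability along any prescribed sequence. At order two, the quadratic variation can exist along all sequences and be random. We also find the exact analogue of Dudley's mesh condition for every order $k\ge2$: mesh bounds $\delta_n$ guarantee almost sure convergence to $t$ if and only if $\sum_n\delta_n^{\lfloor k/4\rfloor}<\infty$.
\end{abstract}

\section{Introduction}

A continuous process $X$ on $[0,1]$ is called a \emph{weak Brownian motion of order $k$} if $(X_{t_1},\dots,X_{t_k})$ has the same law as $(B_{t_1},\dots,B_{t_k})$ for all $t_1,\dots,t_k$, where $B$ is a standard Brownian motion. We ask how large $k$ must be for $X$ to inherit the quadratic variation of $B$. The answer decides which of these processes obey the Brownian It\^o formula. It also shows how much of Wiener measure is needed for the classical convergence theorems of L\'evy and Dudley. We discuss these two aspects in turn.

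\subsection{Contributions to the theory of weak Brownian motions}

In 2000, F\"ollmer, Wu, and Yor~\cite{FWY} proved that for each $k$ there are weak Brownian motions of order $k$ other than $B$; the case $k=4$ had been conjectured by Stoyanov. They also observed that the quadratic variation equals $t$ when $k\ge4$. Indeed, the variance of a sum of squared increments involves only four times at once. F\"ollmer's pathwise calculus~\cite{Foellmer} then provides an It\^o formula without any semimartingale assumption, and such processes have been considered as models for asset prices by Coviello and Russo~\cite{CovielloRusso}. At the other end of the scale, order one does not determine the quadratic variation, as is shown by the process $\sqrt t\,B_1$. Martingales of order one are known as fake Brownian motions; see, e.g.,~\cite{Albin,BLPS}.

This leaves the orders two and three. These processes have exactly Brownian increments, and at order three any two adjacent increments are independent. To our knowledge, it has remained open whether they must have a quadratic variation, and whether it must be $t$ if it exists. We settle both questions. At order three, the first answer is no and the second is yes (Theorem~\ref{three thm}). At order two, both answers are no, and every sufficiently small centered perturbation of $t$ occurs as a quadratic variation (Theorem~\ref{two thm}). Still, each of these processes has a quadratic variation along \emph{some} deterministic refining sequence of partitions (Proposition~\ref{some prop}).

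\subsection{Contributions to the theorems of L\'evy and Dudley}

L\'evy~\cite{Levy} proved that the quadratic sums of $B$ converge almost surely along every refining sequence of partitions, however slowly the mesh decreases. Without refinement, a mesh of order $o(1/\log n)$ suffices by Dudley~\cite{Dudley}, whereas $O(1/\log n)$ does not by Fern\'andez de la Vega~\cite{Vega}. The usual proof of L\'evy's theorem rests on a backward martingale, which is not available for weak Brownian motions. The variance computation by itself gives almost sure convergence only under a condition such as summability of the meshes.

Processes with non-Gaussian Faber--Schauder coefficients and linear quadratic variation were studied in~\cite{ContDas,BDK}. Closest to our subject is the recent work of Das and Schied~\cite{DasSchied}, who extended the three classical theorems to series with independent symmetric signs as coefficients. Their proof of L\'evy's theorem uses fourth moments of the quadratic sums, and in our setting these would require order eight. We show by a different argument that order four suffices (Theorem~\ref{four thm}), which is optimal by the results above. Dudley's theorem, in contrast, fails at every finite order, and Theorem~\ref{mesh thm} gives the condition that replaces it.

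Our examples are series of tent functions with Gaussian coefficients, in which the relative signs of neighboring tents are prescribed. Several ingredients have precedents. Signs that are constant within each generation produce oscillating quadratic sums of a deterministic function in~\cite[Proposition~2.7]{Schied}. Biased signs alter the quadratic variation along non-dyadic grids in~\cite{DasSchied}, where one also finds the Hilbert--Schmidt computation of Lemma~\ref{main lemma}~(b) for independent coefficients. Listing many partitions, so that one of them fits the sample path, is the device of~\cite{Vega}. Finally, limited independence is a familiar source of counterexamples to limit theorems~\cite{Janson,BKR}. The additional task here is to keep the marginals exactly Brownian for all choices of times.

\medskip

The results are stated in Section~\ref{results} and proved in Section~\ref{proofs}.

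\section{Statement of results}\label{results}

By a partition we mean a deterministic finite set $\bT\subset[0,1]$ that contains $0$ and $1$. We write $\cI(\bT)$ for the set of closed intervals between consecutive points, $|\bT|$ for the mesh, and $t_\bT:=\max(\bT\cap[0,t])$. For $I=[s,s']$ let $\Delta_Ix:=x(s')-x(s)$, and put
$$
\qv{x,y}^\bT_t:=\sum_{I\in\cI(\bT),\ I\subset[0,t]}\Delta_Ix\,\Delta_Iy,
\qquad \qv{x}^\bT_t:=\qv{x,x}^\bT_t .
$$
A \emph{sequence of partitions} $(\bT_n)$ is always assumed to satisfy $|\bT_n|\to0$. It is \emph{refining} if $\bT_n\subset\bT_{n+1}$ for all $n$. We begin with the positive result.

\begin{theorem}[\bfseries Order four]\label{four thm}
Let $X$ be a weak Brownian motion of order four and $(\bT_n)$ a refining sequence of partitions. Then, almost surely, $\qv X^{\bT_n}_t\to t$ uniformly in $t\in[0,1]$.
\end{theorem}

One order lower, the value of the limit is still determined, but its existence is not.

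\begin{theorem}[\bfseries Order three]\label{three thm}
Let $(\bT_n)$ be any sequence of partitions.
\begin{enumerate}[\rm(a)]
\item If $X$ is a weak Brownian motion of order three, then $\qv X^{\bT_n}_t\to t$ weakly in $L^2$ for each $t$. In particular, $t$ is the only possible limit in probability.
\item There is a weak Brownian motion $X$ of order three such that, almost surely,
$$
\liminf_{n\to\infty}\qv X^{\bT_n}_t\le\Big(1-\frac1{5\pi}\Big)t
\quad\text{and}\quad
\limsup_{n\to\infty}\qv X^{\bT_n}_t\ge\Big(1+\frac1{5\pi}\Big)t
$$
for all $t\in[0,1]$. For no $t>0$ does $\qv X^{\bT_n}_t$ converge in probability.
\end{enumerate}
\end{theorem}

Part (b) applies in particular to the dyadic partitions, and no decay of the mesh can prevent the divergence. At order two, the value of the limit is lost as well.

\begin{theorem}[\bfseries Order two]\label{two thm}
There is a constant $\delta>0$ with the following property. Let $(R_t)_{0\le t\le1}$ be a jointly measurable process with $|R_t|\le\delta$ and $\E R_t=0$ for all $t$. On an extension of the probability space there exists a weak Brownian motion $X$ of order two such that, for every sequence of partitions,
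$$
\sup_{0\le t\le1}\Big|\qv X^{\bT_n}_t-\int_0^t(1+R_s)\,ds\Big|\longrightarrow0
\qquad\text{in probability.}
$$
\end{theorem}

For instance, a single toss of a fair coin can decide whether the quadratic variation is $(1+\delta)t$ or $(1-\delta)t$, while all bivariate marginals remain Brownian.

\begin{remark}
Neither assumption on $R$ can be dropped. Suppose that $X$ has order two and $\qv X^{\bT_n}_t\to A_t$ in probability. The sums are bounded in $L^2$, and so $\E A_t=t$. Moreover, $\qv X_1^{\bT}$ is a convex combination of variables distributed as $B_1^2$. Jensen's inequality thus gives $\E(r-A_1)^+\le\E(r-B_1^2)^+\le r^{3/2}$ for $r>0$. Hence $A_1>0$ almost surely, and the theorem is false for $\delta=1$. We do not know the largest admissible value of $\delta$.
\end{remark}

The process in Theorem~\ref{three thm}~(b) depends on the sequence $(\bT_n)$. The next result shows that this is unavoidable.

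\begin{proposition}\label{some prop}
For every weak Brownian motion $X$ of order two there are a refining sequence of partitions $(\bT_n)$ and a continuous process $A$ such that, almost surely, $\qv X^{\bT_n}_t\to A_t$ uniformly in $t$. If $X$ has order three, then $A_t=t$.
\end{proposition}

\begin{remark}[\bfseries It\^o's formula]
By~\cite{Foellmer}, every path with quadratic variation $t$ along $(\bT_n)$ satisfies
$$
f(X_t)=f(0)+\int_0^tf'(X_s)\,dX_s+\frac12\int_0^tf''(X_s)\,ds,\qquad f\in C^2(\bR),
$$
with the first integral defined through left Riemann sums along $(\bT_n)$. At order four, this formula therefore holds almost surely for every refining sequence. At order three, it holds for a suitably chosen sequence, although the dyadic Riemann sums of $\int X\,dX$ may diverge. At order two, it may fail for $f(x)=x^2$ along every sequence.
\end{remark}

Our last result concerns partitions that need not be refining. Here the order continues to matter beyond four.

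\begin{theorem}[\bfseries The exact mesh condition]\label{mesh thm}
Let $k\ge2$, and let $\delta_n\in(0,1]$ tend to zero. The following are equivalent.
\begin{enumerate}[\rm(i)]
\item $\sum_n\delta_n^{\lfloor k/4\rfloor}<\infty$.
\item For every weak Brownian motion $X$ of order $k$ and all partitions with $|\bT_n|\le\delta_n$, we have almost surely that $\qv X_t^{\bT_n}\to t$ uniformly in $t$.
\end{enumerate}
If {\rm(i)} fails, then $X$ and $(\bT_n)$ can be chosen such that $\qv X_1^{\bT_n}$ diverges almost surely.
\end{theorem}

\section{Proofs}\label{proofs}

We denote by $\bD_m:=\{i2^{-m}\,|\,0\le i\le2^m\}$ the dyadic partitions. The functions $t\mapsto\qv X^{\bT_n}_t$ are nondecreasing and vanish at $0$. If they converge to a continuous limit at every point of a countable dense set containing $1$, then they converge uniformly. This holds both for almost sure convergence and for convergence in probability, so that we can always work with a fixed $t$.

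\subsection{Proof of Theorem~\ref{four thm}}

The idea is to treat each length scale separately. On a single scale, a refining sequence passes through few essentially different configurations, and second moments suffice to control all of them.

Fix $t\in\bigcup_n\bT_n$. After discarding finitely many partitions we have $t\in\bT_1$. Let $\cI_{n,m}$ consist of the intervals $I\in\cI(\bT_n)$ with $I\subset[0,t]$ and $2^{-m-1}<|I|\le2^{-m}$, and set
$$
D(I):=(\Delta_IX)^2-|I|,\qquad F_{n,m}:=\sum_{I\in\cI_{n,m}}D(I).
$$
Then $\qv X^{\bT_n}_t-t=\sum_{m\ge0}F_{n,m}$, and for fixed $m$ we have $F_{n,m}=0$ for all large $n$. It is therefore enough to prove that
\begin{equation}\label{goal}
\sum_{m\ge0}\sup_n|F_{n,m}|<\infty\qquad\text{almost surely.}
\end{equation}
Since $X$ has order four,
\begin{equation}\label{variance}
\E F_{n,m}^2=2\sum_{I\in\cI_{n,m}}|I|^2\le2^{1-m}.
\end{equation}
Kolmogorov's criterion involves only bivariate marginals. It provides a finite random variable $H$ with $|X_u-X_v|\le H|u-v|^{\alpha}$ for all $u,v$, where $\alpha:=0.49$.

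Fix $m$. Two intervals from $\bigcup_n\cI_{n,m}$ are either nested or have disjoint interiors, and none of them is long enough to contain two others with disjoint interiors. The family thus splits into at most $2^{m+1}$ chains under inclusion, one for each maximal interval. Each $\cI_{n,m}$ contains at most one member of a given chain. The indices $n$ for which it contains one are consecutive, and this member shrinks as $n$ grows.

Put $\rho:=2^{-5m/4}$ and call $(\lfloor s/\rho\rfloor,\lfloor s'/\rho\rfloor)$ the type of $[s,s']$. We say that a chain \emph{changes} in the step from $n$ to $n+1$ if it enters, leaves, or switches to a member of a different type. The two endpoints move monotonically and by less than $2^{-m}$ in total. So each chain changes at most $2^{m/4}+4$ times, and there are at most $10\cdot2^{5m/4}$ changes altogether. We divide the indices $n$ into consecutive blocks, starting a new block whenever the number of changes since the first index of the current block would exceed $2^{m/2}$. This produces at most $11\cdot2^{3m/4}$ blocks. They are deterministic, and the last one is infinite.

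For all intervals under consideration, $|D(I)|\le(H^2+1)2^{-2\alpha m}$. If $I$ and $I'$ have the same type, then
$$
|D(I)-D(I')|\le 2H\rho^\alpha\cdot2H2^{-\alpha m}+2\rho\le(4H^2+2)2^{-9\alpha m/4}.
$$
Let $n_0$ be the first index of the block containing $n$. At most $2^{m/2}$ chains change between $n_0$ and $n$. As $9\alpha/4>1.1$, we obtain
\begin{align*}
|F_{n,m}-F_{n_0,m}|&\le2^{m/2}\cdot2(H^2+1)2^{-2\alpha m}+2^{m+1}(4H^2+2)2^{-9\alpha m/4}\\
&\le10(H^2+1)2^{-m/10}.
\end{align*}
By \eqref{variance} and Chebyshev's inequality, the probability that $|F_{n_0,m}|>2^{-m/10}$ for the first index $n_0$ of some block is at most
$$
11\cdot2^{3m/4}\cdot2^{1-m}\cdot2^{m/5}=22\cdot2^{-m/20}.
$$
The Borel--Cantelli lemma now yields \eqref{goal}.\qed

\subsection{Proofs of Theorem~\ref{three thm} (a) and of Proposition~\ref{some prop}}

\begin{proof}[Proof of Theorem~\ref{three thm} (a)]
Let $Z(I):=(\Delta_IX)^2/|I|-1$. If $I'\subset I$ have a common endpoint, then only three times are involved, and the Brownian computation gives
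\begin{equation}\label{nested}
\E[Z(I)Z(I')]=2\,\frac{|I'|}{|I|}.
\end{equation}
Fix $u<1$. The variables $Z([u,v])$, $v>u$, are bounded in $L^2$. By \eqref{nested}, their inner product with any fixed $Z([u,w])$ tends to zero as $v\downarrow u$. This extends to the closed span of the variables $Z([u,w])$ and is trivial on its orthogonal complement. Hence
\begin{equation}\label{weakly null}
Z([u,v])\longrightarrow0\quad\text{weakly in $L^2$ as $v\downarrow u$.}
\end{equation}

Now take $G$ with $\E G^2=1$ and $\theta\in(0,1)$. For $u<1$, let $u_n$ be the smallest point of $\bT_n$ that exceeds $u$. If $I=[s,s']\in\cI(\bT_n)$ and $s\le u\le s+\theta|I|$, then \eqref{nested} implies $\|Z(I)-Z([u,u_n])\|_2\le2\sqrt\theta$. We average over these $u$ in each term of $\qv X^{\bT_n}_t-t_{\bT_n}=\sum_{I\subset[0,t]}|I|Z(I)$ and get
$$
\big|\E\big[G(\qv X^{\bT_n}_t-t_{\bT_n})\big]\big|
\le2\sqrt\theta+\frac1\theta\int_0^1\big|\E[G\,Z([u,u_n])]\big|\,du .
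$$
The integral tends to zero by \eqref{weakly null} and dominated convergence. Letting $\theta\downarrow0$ proves weak convergence. Finally, an $L^2$-bounded sequence that converges in probability converges weakly to the same limit.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{some prop}]
By Minkowski's inequality,
\begin{equation}\label{Minkowski}
\big\|\qv X_t^{\bD_m}-\qv X_s^{\bD_m}\big\|_2\le\sqrt3\,|t-s|\qquad\text{for $s,t\in\bD_m$.}
\end{equation}
Along a suitable subsequence, $\qv X_t^{\bD_m}$ therefore converges weakly in $L^2$ to some $A_t$ for each dyadic rational $t$. The limit is almost surely nondecreasing in $t$ and inherits \eqref{Minkowski}. By Kolmogorov's criterion it extends to a continuous process. If $X$ has order three, then $A_t=t$ by Theorem~\ref{three thm}~(a).

Let $\bT_0:=\{0,1\}$, and suppose that a partition $\bT_{n-1}$ consisting of dyadic rationals has been found. Choose $l\ge2n+3$ with $\bT_{n-1}\subset\bD_l$. Mazur's lemma provides finitely many convex weights $\lambda_m$, $m\ge l$, such that
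$$
\Big\|\sum_m\lambda_m\qv X_t^{\bD_m}-A_t\Big\|_2^2\le2^{-l}\qquad\text{for all $t\in\bD_n$.}
$$
For each $J\in\cI(\bD_l)$ we draw an index $m$ with law $(\lambda_m)$ and subdivide $J$ by the points of $\bD_m$. The draws are independent of each other and of $X$. Let $\bT$ be the resulting set and $\E'$ the expectation over the draws. For $t\in\bD_n$ we have $\E'\qv X_t^\bT=\sum_m\lambda_m\qv X_t^{\bD_m}$. Given $X$, the contributions of different intervals $J$ are independent, so that \eqref{Minkowski} gives
$$
\E'\E\big(\qv X_t^{\bT}-A_t\big)^2\le2^{-l}+\sum_{J\in\cI(\bD_l)}3|J|^2=2^{2-l}.
$$
Hence some outcome $\bT_n$ of the draws satisfies $\sum_{t\in\bD_n}\E(\qv X_t^{\bT_n}-A_t)^2\le2^{-n}$. The sequence $(\bT_n)$ is refining, and $\qv X_t^{\bT_n}\to A_t$ almost surely for each dyadic rational $t$.
\end{proof}

\subsection{Proof of Theorem~\ref{three thm} (b)}

We start with a construction on which all three counterexamples are based. Let $\mathscr H$ be the Cameron--Martin space of absolutely continuous functions $h$ on $[0,1]$ with $h(0)=0$ and $\|h\|^2:=\int_0^1h'(s)^2\,ds<\infty$. For $a<c<b$, the \emph{tent} on $[a,b]$ with peak at $c$ vanishes outside $(a,b)$, is affine on $[a,c]$ and on $[c,b]$, and has the value
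$$
\sqrt{(c-a)(b-c)/(b-a)}
$$
at $c$. It has norm one and is orthogonal to every function that is affine on $[a,b]$. A symmetric tent on an interval of length $\ell$ has height $\sqrt\ell/2$.

Let $(h_i)$ be an orthonormal basis of $\mathscr H$, and suppose that some of the indices are arranged in disjoint ordered pairs. For a pair $p=(i,i')$ we write $h_p^-:=h_i$ and $h_p^+:=h_{i'}$. Let $(\xi_i)$ be independent standard normal variables, and let $\eps=(\eps_p)$ be a family of random signs that is independent of $(\xi_i)$. We put
$$
\eta_{i'}:=\eps_p\sgn(\xi_i)\,|\xi_{i'}|\qquad\text{if $p=(i,i')$ is a pair,}
$$
and $\eta_i:=\xi_i$ for all other indices. Then we define
\begin{equation}\label{series}
X_t:=\sum_i\eta_ih_i(t).
\end{equation}
Call each pair and each unpaired index a \emph{group}. Given $\eps$, every $\eta_i$ is standard normal and the groups are independent. Since $\sum_ih_i(t)^2=t$, the series converges in $L^4$, also conditionally on $\eps$. We say that a set $F\subset[0,1]$ \emph{sees} the pair $p$ if neither $h_p^-$ nor $h_p^+$ vanishes identically on $F$.

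\begin{lemma}\label{main lemma}
The process \eqref{series} has the following properties.
\begin{enumerate}[\rm(a)]
\item Let $k\ge2$. Suppose that, for every set $F$ of at most $k$ points, the signs of the pairs seen by $F$ are independent and symmetric. Then $X$ has a version that is a weak Brownian motion of order $k$.
\item For every partition $\bT$ and every $t$,
$$
\E\big[\qv X_t^\bT\,\big|\,\eps\big]=t_\bT+\frac4\pi\sum_p\eps_p\qv{h_p^-,h_p^+}_t^\bT
\quad\text{and}\quad
\Var\big(\qv X_t^\bT\,\big|\,\eps\big)\le24|\bT|.
$$
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The vector $(X_t)_{t\in F}$ involves only those $\eta_i$ for which $h_i$ does not vanish identically on $F$. A pair that is not seen contributes at most one such variable, and this variable is standard normal whatever the sign of the pair. So the law of $(X_t)_{t\in F}$ depends on the law of $\eps$ only through the signs of the pairs that are seen. We may therefore compute it as if all signs were independent and symmetric. In that case the $\eta_i$ are independent standard normal variables, and \eqref{series} is a Brownian motion. A continuous version exists by Kolmogorov's criterion.

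(b) We argue conditionally on $\eps$. With $q_{il}:=\qv{h_i,h_l}^\bT_t$ we have $\qv X^\bT_t=\sum_{i,l}q_{il}\eta_i\eta_l$ in $L^2$. Parseval's identity states that $\sum_i\Delta_Ih_i\,\Delta_Jh_i=|I\cap J|$, and hence
$$
\sum_iq_{ii}=t_\bT,\qquad\sum_{i,l}q_{il}^2=\sum_{I\in\cI(\bT),\ I\subset[0,t]}|I|^2\le|\bT|.
$$
For a pair $p=(i,i')$, the mean of $\eta_i\eta_{i'}=\eps_p|\xi_i\xi_{i'}|$ is $2\eps_p/\pi$. This gives the first formula. For groups $g,g'$ let $Q_{gg'}:=\sum_{i\in g,\,l\in g'}q_{il}\eta_i\eta_l$. This sum has at most four terms and $\E[\eta_i^2\eta_l^2]\le3$, so that $\E Q_{gg'}^2\le12\sum_{i\in g,\,l\in g'}q_{il}^2$. The groups are independent and centered. Thus the variables $Q_{gg'}$ belonging to different sets $\{g,g'\}$ are uncorrelated, and the variance is at most $2\sum_{g,g'}\E Q_{gg'}^2\le24|\bT|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{three thm} (b)]
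We construct pairs of tents in stages $j=1,2,\dots$, together with indices $n_1<n_2<\cdots$. At the beginning of stage $j$, let $F_j$ be the finite set that consists of $0$, $1$, the points of $\bT_{n_1},\dots,\bT_{n_{j-1}}$, and the endpoints and peaks of all earlier tents. Choose $n_j$ so large that $\mu_j:=|\bT_{n_j}|$ satisfies
\begin{equation}\label{stage}
7\mu_j\,\#F_j\le2^{-j}
\qquad\text{and}\qquad
\mu_j\sum_{p\text{ earlier}}\|(h_p^-)'\|_\infty\|(h_p^+)'\|_\infty\le2^{-j}.
\end{equation}

Write $rI$ for the closed interval with the same center as $I$ and length $r|I|$. Call $I\in\cI(\bT_{n_j})$ a candidate if $2I\cap F_j=\emptyset$. The remaining intervals have total length at most $3\mu_j\#F_j$. We go through the candidates in order of decreasing length and select $I$ if $2I$ is disjoint from $2I'$ for all previously selected $I'$. Every candidate is then contained in $5I$ for some selected $I$. If the candidate lies in $[0,t-3\mu_j]$, then $I\subset[0,t]$. The total length $L_j(t)$ of the selected intervals in $[0,t]$ therefore satisfies
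\begin{equation}\label{Vitali}
5L_j(t)\ge t-4\mu_j-3\mu_j\#F_j\ge t-2^{-j}.
\end{equation}

To each selected $I=[s,s']$ we attach a pair $p$. The functions $h_p^-$ and $h_p^+$ are the symmetric tents on the left and right halves of $2I$, with peaks at $s$ and $s'$. Every other interval of $\bT_{n_j}$ lies to the left of $s$, where $h_p^+$ vanishes, or to the right of $s'$, where $h_p^-$ vanishes. Thus
\begin{equation}\label{cross term}
\qv{h_p^-,h_p^+}_t^{\bT_{n_j}}=
\begin{cases}-|I|/4&\text{if $I\subset[0,t]$,}\\0&\text{otherwise.}\end{cases}
\end{equation}
The supports of the tents of stage $j$ have disjoint interiors, and all earlier tents are affine on them. So the tents of all stages form an orthonormal system, which we complete to a basis of $\mathscr H$.

Let $S_1,S_2,\dots$ be independent symmetric signs, and put $\eps_p:=S_j$ for all pairs of stage $j$. It takes four points to see two pairs of the same stage. By Lemma~\ref{main lemma}~(a), $X$ is a weak Brownian motion of order three.

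Next we apply Lemma~\ref{main lemma}~(b) to $\bT_{n_j}$. The tents of later stages vanish on $\bT_{n_j}$. The earlier stages contribute at most $\frac4\pi2^{-j}$ to the conditional mean, by \eqref{stage}. The conditional variances are summable in $j$. Hence \eqref{cross term} shows that, almost surely for all rational $t$,
$$
\qv X_t^{\bT_{n_j}}=t-\frac1\pi S_jL_j(t)+o(1)\qquad\text{as $j\to\infty$.}
$$
Both values of $S_j$ occur infinitely often. So \eqref{Vitali} yields the two asserted inequalities for rational $t$, and monotonicity extends them to all $t$. We also see that, for each fixed $t$, almost surely $\liminf_j|\qv X_t^{\bT_{n_j}}-t|\ge t/(5\pi)$. In view of part (a), this excludes convergence in probability for $t>0$.
\end{proof}

\subsection{Proof of Theorem~\ref{two thm}}

We now pair the siblings in a binary tree of intervals. Two times see at most one pair in the entire tree, and so the signs may be correlated across all scales. The tree is taken to be random so that no partition plays a special role.

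{\it Step 1: the constant $\delta$.} Let $\Pi$ be a Poisson point process of unit intensity on $\bR\times(0,\infty)$, independent of $R$. We regard $(c,\tau)\in\Pi$ as a cut made at position $c$ at time $\tau$. For a compact interval $J$, let $c_J$ be the position of the earliest cut in its interior, and let $e_J$ be the tent on $J$ with peak at $c_J$.

Consider a deterministic interval $I=[s,s']$. Among the cuts made before the one at $c_I$, let $a_I$ and $b_I$ be the positions nearest to $I$ on the left and on the right. We define
$$
K(I):=e_{[a_I,c_I]}(s)\,e_{[c_I,b_I]}(s').
$$
Both tents have norm one and vanish at $c_I$. So, almost surely,
\begin{equation}\label{K bound}
0<K(I)\le\sqrt{(c_I-s)(s'-c_I)}\le|I|/2 .
\end{equation}
The maps $(c,\tau)\mapsto(\lambda c+y,\tau/\lambda)$, $\lambda>0$, preserve the law of $\Pi$ and multiply the heights of tents by $\sqrt\lambda$. It follows that $\E K(I)=\kappa|I|$ for a constant $\kappa\in(0,1/2]$. We put $\delta:=4\kappa/\pi$.

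{\it Step 2: the process.} Let $\cJ$ be the binary tree with root $[0,1]$ in which each interval $J$ is split at $c_J$ into its children $J^-$ and $J^+$. Since the cuts are dense, the function $t\mapsto t$ and the tents $e_J$, $J\in\cJ$, form an orthonormal basis of $\mathscr H$. For each $J\in\cJ$ we pair $e_{J^-}$ with $e_{J^+}$. Given $(\Pi,R)$, we choose the signs $\eps_J$ of these pairs independently, with
$$
\E[\eps_J\,|\,\Pi,R]=-R_{c_J}/\delta .
$$
We define $X$ by \eqref{series}, where the $\xi_i$ are labeled by positions in the tree and are independent of $(\Pi,R,\eps)$.

Two times $s<t$ see the pair of $J$ only if $s$ and $t$ are interior points of $J^-$ and $J^+$, respectively. This happens for at most one $J$. Given $\Pi$, its sign is symmetric because $R$ is centered and independent of $\Pi$. Lemma~\ref{main lemma}~(a), applied conditionally on $\Pi$, shows that the bivariate marginals of $X$ are Brownian. We take a continuous version.

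{\it Step 3: the quadratic sums.} For $I=[s,s']\subset[0,1]$ put $J(I):=[a_I\vee0,\,b_I\wedge1]$. This is the unique interval $J\in\cJ$ with $I\subset J$ and $c_J=c_I$. Let
$$
K_0(I):=e_{J(I)^-}(s)\,e_{J(I)^+}(s'),
$$
which again lies in $[0,|I|/2]$. For $J\in\cJ$, the product $\Delta_Ie_{J^-}\Delta_Ie_{J^+}$ vanishes unless $s<c_J<s'$. In that case it equals $-e_{J^-}(s)e_{J^+}(s')$, which vanishes unless $I\subset J$. So the product is $-K_0(I)$ for $J=J(I)$ and zero for all other $J$. From now on, sums extend over the intervals $I\in\cI(\bT)$ contained in $[0,t]$. Lemma~\ref{main lemma}~(b) gives
$$
\E\Big(\qv X_t^\bT-t_\bT+\frac4\pi\sum_I\eps_{J(I)}K_0(I)\Big)^2\le24|\bT|.
$$
The intervals $J(I)$ are distinct, since their splitting points are. Replacing the signs by their conditional means given $(\Pi,R)$ thus causes an error with second moment at most $|\bT|$. We conclude that, as $|\bT|\to0$,
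\begin{equation}\label{reduction}
\qv X_t^\bT-t-\frac1\kappa\sum_IR_{c_I}K_0(I)\longrightarrow0\qquad\text{in $L^2$.}
\end{equation}

{\it Step 4: a law of large numbers.} We claim that for each bounded Borel function $f$,
\begin{equation}\label{LLN}
\sum_If(c_I)K_0(I)\longrightarrow\kappa\int_0^tf(s)\,ds\qquad\text{in $L^1$ as $|\bT|\to0$.}
\end{equation}
As $c_I$ is uniformly distributed on $I$, both sides have $L^1$-norm at most $\frac12\int_0^1|f|$. We may therefore assume that $f$ is continuous, and then replace $f(c_I)$ by the deterministic value $f(\min I)$.

Let $\rho:=|\bT|^{1/2}$, and for $I=[s,s']$ consider the event
$$
G_I:=\{a_I>s-\rho,\ b_I<s'+\rho\}.
$$
If $a_I\le s-\rho$, then the earliest cut in $(s-\rho,s')$ falls into $I$, and similarly on the right. Hence $\Pp(G_I^c)\le2|I|/(|I|+\rho)\le2\rho$. The variable $K_1(I):=K(I)\mathbf 1_{G_I}$ depends only on the cuts in $(s-\rho,s'+\rho)$. It agrees with $K_0(I)$ on $G_I$ whenever $I\subset[\rho,1-\rho]$. By \eqref{K bound}, we get
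$$
\sum_I\E|K_0(I)-K_1(I)|=O(\rho)
\qquad\text{and}\qquad
\sum_I\big|\E K_1(I)-\kappa|I|\big|=O(\rho).
$$
Moreover, $K_1(I)$ and $K_1(I')$ are independent if the distance between $I$ and $I'$ exceeds $2\rho$. Therefore
$$
\Var\Big(\sum_If(\min I)K_1(I)\Big)\le\|f\|_\infty^2\sum_{\operatorname{dist}(I,I')\le2\rho}|I||I'|=O(\rho).
$$
This proves \eqref{LLN}.

Since $R$ is bounded and independent of $\Pi$, we can apply \eqref{LLN} to its sample paths and use dominated convergence. Together with \eqref{reduction}, this shows that $\qv X^{\bT_n}_t\to\int_0^t(1+R_s)\,ds$ in $L^1$ for each $t$.\qed

\subsection{Proof of Theorem~\ref{mesh thm}}

Let $j:=\lfloor k/4\rfloor$. If $j=0$, then (i) fails, and Theorem~\ref{three thm}~(b) supplies the required example. So let $j\ge1$.

Suppose that (i) holds. Each term in the expansion of $(\qv X_t^\bT-t_\bT)^{2j}$ involves at most $4j\le k$ times. Its expectation is thus the same as for Brownian motion, and the Marcinkiewicz--Zygmund inequality gives
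$$
\E\big(\qv X_t^\bT-t_\bT\big)^{2j}\le C_j\Big(\sum_{I\in\cI(\bT)}|I|^2\Big)^j\le C_j|\bT|^j .
$$
Now (ii) follows from the Borel--Cantelli lemma.

Suppose next that (i) fails. We use the Faber--Schauder basis, which consists of $t\mapsto t$ and the symmetric tents on the dyadic intervals. For $m\ge1$ and $J\in\cI(\bD_m)$, we pair the tents on the two halves of $J$ and call this a pair of generation $m$. Its tents have squared height $2^{-m-3}$.

The signs come from the standard construction with BCH codes; see~\cite{ABI}. Label the intervals of $\cI(\bD_m)$ by the elements $x$ of the field $\bF_{2^m}$. For a seed $a=(a_0,\dots,a_j)$ in $\Sigma_m:=\bF_2\times\bF_{2^m}^j$, put
$$
\eps_x(a):=(-1)^{a_0+\Tr(a_1x+a_2x^3+\cdots+a_jx^{2j-1})},
$$
where $\Tr:\bF_{2^m}\to\bF_2$ is the trace. If $a$ is uniformly distributed, then any $2j+1$ or fewer of these signs are independent and symmetric. To see this, it suffices to check that the vectors $(1,x,x^3,\dots,x^{2j-1})$ cannot sum to zero over a nonempty set of at most $2j+1$ elements $x$. If they did, repeated squaring would give $\sum_xx^i=0$ for all $0\le i\le2j$, contrary to the invertibility of Vandermonde matrices.

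We choose independent uniform seeds $\sigma_m\in\Sigma_m$ and give the pairs of generation $m$ the signs $\eps_x(\sigma_m)$. A set of at most $4j+3$ points sees at most $2j+1$ pairs of each generation. By Lemma~\ref{main lemma}~(a), $X$ is a weak Brownian motion of order $4j+3\ge k$.

For $a\in\Sigma_m$, let $\cJ(a)$ consist of the intervals of $\cI(\bD_m)$ on which $\eps_x(a)$ takes its more frequent value, with ties resolved in favor of $+1$. Thus $\#\cJ(a)\ge2^{m-1}$. Let $\bT(m,a)$ arise from $\bD_m$ by adding, for each $J\in\cJ(a)$, the peaks of the two tents in the pair of $J$. We compute $\qv{h_p^-,h_p^+}_1^{\bT(m,a)}$ for all pairs $p$.
\begin{itemize}
\item If $p$ has generation less than $m$, then the common endpoint of its tents belongs to $\bD_m$, and the value is zero.
\item If $p$ has generation greater than $m$, then both tents vanish on the set $\bD_{m+2}\supset\bT(m,a)$, and the value is zero.
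\item If $p$ is the pair of $J\in\cI(\bD_m)$, then the value is $-2^{-m-3}$ for $J\in\cJ(a)$ and zero otherwise.
\end{itemize}
Given $\eps$, the set $\bT(m,\sigma_m)$ is fixed, and all pairs that contribute have the same sign. By Lemma~\ref{main lemma}~(b), the conditional mean of $\qv X_1^{\bT(m,\sigma_m)}$ differs from $1$ by at least $\frac4\pi2^{m-1}2^{-m-3}=\frac1{4\pi}$, and its conditional variance is at most $24\cdot2^{-m}$. Hence
\begin{equation}\label{fitted}
\liminf_{m\to\infty}\big|\qv X_1^{\bT(m,\sigma_m)}-1\big|\ge\frac1{4\pi}\qquad\text{almost surely.}
\end{equation}

It remains to meet these random sets infinitely often with a deterministic sequence. Let $m(n)$ be the least $m\ge1$ with $2^{-m}\le\delta_n$, and let $M_m<\infty$ be the number of $n$ with $m(n)=m$. Since $2^{-m(n)}\ge\delta_n/2$ and (i) fails, we have $\sum_mM_m2^{-mj}=\infty$. Choose seeds $a(n)\in\Sigma_{m(n)}$ so that, for each $m$, as many elements of $\Sigma_m$ as possible are used, and put $\bT_n:=\bT(m(n),a(n))$. Then $|\bT_n|\le\delta_n$. The events
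$$
E_m:=\{\sigma_m=a(n)\text{ for some $n$ with }m(n)=m\}
$$
are independent, and their probabilities $\min\{1,M_m2^{-mj-1}\}$ have an infinite sum. Almost surely, infinitely many of them occur, and \eqref{fitted} yields
$$
\limsup_{n\to\infty}\big|\qv X_1^{\bT_n}-1\big|\ge\frac1{4\pi}.
$$
On the other hand, $\qv X_1^{\bT_n}\to1$ in $L^2$ because $X$ has order at least four. A subsequence thus converges to $1$ almost surely, and so the full sequence diverges almost surely.\qed

\end{document}
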